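\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\SO}{\mathcal O}
\newcommand{\SE}{\mathcal E}
\newcommand{\SN}{\mathcal N}
\newcommand{\ST}{\mathcal T}
\newcommand{\SI}{\mathcal I}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\title[Deformations to birational morphisms and embeddings]
{Deformations of generalized hyperelliptic polarized varieties to birational morphisms and to embeddings}
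\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,L)$ be a complex polarized manifold of dimension $m\ge2$ such that $|L|$ induces a morphism $\varphi$ of degree $2$ whose image is isomorphic to a variety of minimal degree. With no further hypothesis, we prove that $\varphi$ deforms to a morphism of degree $1$ if and only if $(X,L)$ belongs to one of eight explicit families. We also determine exactly when $\varphi$ deforms to an embedding. In one family this happens although the image carries no embedded ribbon with the expected conormal bundle. Finally, we decide when $\varphi$ is obstructed, for the eight families and for all $(X,L)$ with $m\le3$. This answers a question of Bangere, Gallego and Gonz\'alez.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\varphi$ be a finite morphism of degree $2$ from a smooth projective variety onto a subvariety of $\PP^N$. Under small deformations it behaves in one of three ways:
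\begin{enumerate}
\item[(Ia)] it deforms to an embedding;
\item[(Ib)] it deforms to a morphism of degree $1$, but not to an embedding; or
\item[(II)] it keeps degree $2$.
\end{enumerate}
We decide among these possibilities for the following class of morphisms.

\begin{definition}\label{def.gh}
Let $X$ be a smooth complex projective variety of dimension $m\ge2$ and let $L$ be an ample, base--point--free line bundle on $X$. We call $(X,L)$ \emph{generalized hyperelliptic} if the morphism $\varphi:X\to\PP^N$ induced by $|L|$ has degree $2$ onto its image $Y$, and $Y$ is abstractly isomorphic to a variety of minimal degree.
\end{definition}

\noindent If $Y$ itself has minimal degree in $\PP^N$, then $(X,L)$ is \emph{hyperelliptic} in the sense of Fujita \cite{Fujita}. If $Y$ is smooth, then it is a projective space, a hyperquadric or a projective bundle over $\PP^1$ (see \cite{EH}), and we recover the generalized hyperelliptic varieties of Bangere, Gallego and Gonz\'alez \cite{BGG}.

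\begin{question}\label{question}
Which of (Ia), (Ib) and (II) holds for a given generalized hyperelliptic variety?
\end{question}

\begin{remark}
The following partial answers are known. Let $g$ be the sectional genus of $(X,L)$.
\begin{enumerate}
\item Hyperelliptic varieties with $L^m<2g-2$ satisfy (II) (see \cite[(7.5)]{Fujita}). Hyperelliptic K3 surfaces with $g>2$ satisfy (Ia), unless $Y$ is the Veronese surface (see \cite{SD}).
\item For $Y$ smooth, \cite{BGG} decides whether (II) holds for hyperelliptic Fano--K3 varieties and for the hyperelliptic varieties with $L^m=2g$ listed in \cite[Proposition 3.2]{BGG}. In the second case (Ia) is not separated from (Ib).
\item In \cite{BGG}, (II) is proved for most generalized hyperelliptic varieties with $K_X$ antiample, trivial or ample. The journal version also treats covers of general type of toric varieties. For canonical morphisms, see also \cite{GGP16} and \cite{BCG}.
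\end{enumerate}
\end{remark}

We answer Question~\ref{question} in full. Let $S(a_1,\dots,a_m)$, with $a_1\ge\dots\ge a_m\ge1$, be the smooth rational normal scroll of degree $d=\sum a_i$, with hyperplane class $H$ and fiber $F$. Let $Y_{a,b}$ be $\PP^{m-1}\times\PP^1$ embedded by $|\SO(a,b)|$. Let $C_0$ be the minimal section of the Hirzebruch surface $\FF_e$. If $Y$ is smooth, let $\SI$ be its ideal sheaf, and let $B$ and $\SE$ be the branch divisor and the trace--zero module of $X\to Y$.

\begin{theorem}\label{main}
For a generalized hyperelliptic variety $(X,L)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\varphi$ deforms to a morphism of degree $1$;
\item[(b)] $Y$ is smooth and $\Hom(\SI/\SI^2,\SE)\ne0$;
\item[(c)] $(Y,B)$ is of one of the types in the table below.
\end{enumerate}
If they fail, every small deformation of $\varphi$ has degree $2$ onto a deformation of $Y$. If they hold, $\varphi$ deforms to an embedding if and only if the condition in the last column is satisfied.
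\end{theorem}

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l|l}
type & $Y\subset\PP^N$ & class of $B$ & embedding\\ \hline
(1) & quadric in $\PP^{m+1}$, $m\ge3$ & $\SO_Y(4)$ & always\\
(2) & $S(a_1,a_2)$ & $-2K_Y$ & always\\ \hline
(3) & $S(a_1,\dots,a_m)$ & $2H+2F$ & $d\ge m+2$\\
(4) & $Y_{a,b}$, $a\ge2$ & $(2,2b+2)$ & $b\ge2$\\ \hline
(5) & $S(a_1,\dots,a_m)$ & $(2a_1+2)F$ & $a_1=a_m=2$, or\\
 & & & $a_1\ge3$, $d\ge m(a_1-1)$\\
(6) & $Y_{a,b}$, $a\ge2$ & $(0,2b+2)$ & $b\ge2$\\
(7) & $Y_{a,b}$, $b\ge2$ & $(0,2b+4)$ & always\\ \hline
(8) & $\FF_e$, $e\in\{1,2\}$, embedded & $(2a+2)C_0$ & $a\ge3$, $b>(a+1)e$\\
 & by $|aC_0+bF|$ & \quad$+(2ae+2)F$ &
\end{tabular}
\end{center}

\smallskip
\noindent Type (1) is \cite[Theorem 2.11]{BGG} and type (2) is classical. Statement (a) is proved in \cite[Theorems 3.6, 3.8]{BGG} for type (3), for type (4) with $(m,b)=(2,1)$ and for type (8) with $a=1$. The varieties of types (5)--(7) are irregular. Those of type (5) are hyperelliptic with $L^m>2g$, a range which does not occur for regular $X$ (see \cite[Remark 0.3]{BGG}).

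\smallskip
\noindent Type (8) contains infinitely many families of nonminimal surfaces of general type. The usual way to prove (Ia) is to find a ribbon in $\PP^N$ supported on $Y$ with conormal bundle $\SE$ (see \cite{Fong}, \cite{Gonzalez}, \cite{GGP13}). In type (8) no such ribbon exists (Proposition~\ref{noribbon}), and yet (Ia) holds for most $a$ and $b$.

\smallskip
\noindent Our second result concerns obstructions. For $Y$ smooth, let
\[
\rho:H^1(\ST_Y)\longrightarrow H^1(\SO_B(B))
\]
be induced by the projection of $\ST_Y$ onto the normal bundle of $B$.

\begin{theorem}\label{main.obs}
Let $(X,L)$ be generalized hyperelliptic.
\begin{enumerate}
\item[(i)] If it is of one of the types (1)--(8), then $\varphi$ is obstructed if and only if the type is (5) and $a_m\le a_1-2$.
\item[(ii)] Assume it is of none of these types. If $m=2$, or if $Y$ is not a projective bundle over $\PP^1$, then $\varphi$ is unobstructed. If $Y$ is a projective bundle, then $\varphi$ is unobstructed when $\rho$ has maximal rank and, for $m=3$, only then.
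\item[(iii)] For every $m\ge3$ there is a hyperelliptic variety $(X,\omega_X)$ whose canonical morphism is obstructed.
\end{enumerate}
\end{theorem}

\noindent Part (i), for type (8) with $a=1$ and $e=2$, answers \cite[Question 3.9]{BGG}: those morphisms are unobstructed. By part (iii), the unobstructedness in \cite[Theorem 4.14]{BGG} fails if one drops the hypothesis that $B$ be base--point--free. For projective bundles of dimension $m\ge4$, part (ii) gives only a sufficient condition.

\smallskip
\noindent The link between $\Hom(\SI/\SI^2,\SE)$ and the deformations of $\varphi$ comes from \cite{Gonzalez}, \cite{GGP10} and \cite{GGP13}. We recall it in Section~\ref{S1} and compute this group in Section~\ref{S2}. Sections~\ref{S3}--\ref{S5} treat the eight types, and Section~\ref{S6} completes the proof of Theorem~\ref{main.obs}.

\section{General results on deformations of double covers}\label{S1}

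\begin{notation}
Throughout, $(X,L)$, $\varphi$ and $Y$ are as in Definition~\ref{def.gh}.
\begin{enumerate}
\item $\pi:X\to Y$ is the double cover, $\iota$ is its involution and $A=\SO_Y(1)$.
\item $\SN_\varphi$ is the cokernel of $\ST_X\to\varphi^*\ST_{\PP^N}$.
\item Except in Proposition~\ref{cones}, $Y$ is smooth. Then $B$ is smooth and $\SO_Y(B)=\SE^{-2}$. We write $\SN_Y$ for the normal bundle of $Y$ in $\PP^N$ and set
\[
W=\Hom(\SI/\SI^2,\SE)=H^0(\SN_Y\otimes\SE).
\]
\item A sheaf is \emph{acyclic} if all its cohomology vanishes, $H^0$ included.
\end{enumerate}
Since $|L|$ is complete, $Y$ is linearly normal and
\begin{equation}\label{complete}
H^0(A\otimes\SE)=0 .
\end{equation}
\end{notation}

\begin{definition}
A deformation of $\varphi$ over a pointed scheme $(T,0)$ is a $T$--morphism $\Phi:\mathcal X\to\PP^N_T$, with $\mathcal X$ flat and proper over $T$ and $\Phi_0=\varphi$. We shrink $T$ around $0$ whenever needed. We say that $\varphi$ \emph{deforms to} an embedding (or to a morphism of degree $1$) if, for some deformation over a smooth algebraic curve, $\Phi_t$ has this property for all $t\ne0$.
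\end{definition}

Finite morphisms from smooth projective varieties to $\PP^N$ form an algebraic stack, locally of finite type and with finite stabilizer (see \cite[Theorem 0.4]{AK}). In characteristic $0$ it is therefore Deligne--Mumford. We fix an \'etale chart $(Z,0)$ at $\varphi$. Every deformation of $\varphi$ is \'etale locally induced from $Z$. The tangent space at $z\in Z$ is $H^0(\SN_{\Phi_z})$, and obstructions lie in $H^1(\SN_{\Phi_z})$ (see \cite[\S3.4.2]{Sernesi}). The morphism $\varphi$ is \emph{unobstructed} if $Z$ is smooth at $0$. The embeddings form an open subset of $Z$, and $\varphi$ deforms to an embedding if and only if $0$ lies in its closure.

\begin{lemma}\label{eigen}
The antiinvariant part of $\pi_*\SN_\varphi$ is $\SN_Y\otimes\SE$. The invariant part $\SN^+$ satisfies
\[
h^0(\SN^+)=h^0(\SO_B(B))+h^0(\SN_Y)-\rk\rho,\qquad H^1(\SN^+)=\operatorname{coker}\rho ,
\]
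and the image of $H^0(\SN^+)$ in $H^1(\ST_Y)$ is $\ker\rho$. Moreover, $H^1(\SO_B(B))=H^1(\SO_Y(B))$.
\end{lemma}

\begin{proof}
In local coordinates one sees that $\pi_*\ST_X=\ST_Y(-\log B)\oplus(\ST_Y\otimes\SE)$ inside $\pi_*\pi^*\ST_Y$. This gives the first claim and shows that $\SN^+=\ST_{\PP^N}|_Y/\ST_Y(-\log B)$. So there is an exact sequence
\begin{equation}\label{Nplus}
0\longrightarrow\SO_B(B)\longrightarrow\SN^+\longrightarrow\SN_Y\longrightarrow0,
\end{equation}
whose coboundary is $H^0(\SN_Y)\to H^1(\ST_Y)$ followed by $\rho$. The sheaves $\SO_Y$ and $A$, and hence $\ST_{\PP^N}|_Y$, have no higher cohomology, and $H^2(\ST_Y)=0$. Thus $H^0(\SN_Y)\to H^1(\ST_Y)$ is onto and $H^1(\SN_Y)=0$. The remaining claims follow.
\end{proof}

Part (1) of the next result is a variant of \cite[Theorem 1.4]{BGG} which does not require $H^1(\SE^{-2})=0$. Part (2) is essentially \cite[Theorem 1.4]{GGP10} and \cite[Theorem 1.5]{GGP13}; we include a short proof.

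\begin{proposition}\label{general}
\begin{enumerate}
\item If $W=0$, then every deformation of $\varphi$, infinitesimal or not, is a double cover of a deformation of $Y$ in $\PP^N$. If in addition $\rho$ is surjective, then $\varphi$ is unobstructed.
\item Let $\Phi$ be a deformation over a smooth curve $T$, and let $\mu\in W$ be the antiinvariant part of its Kodaira--Spencer class. If $\mu\ne0$, then $\Phi_t$ has degree $1$ for $t\ne0$. If $\mu$ vanishes nowhere, then $\Phi_t$ is an embedding for $t\ne0$.
\item If $\varphi$ is unobstructed, then every $\mu\in W$ arises as in (2), and $\dim W$ and $h^0(\SN^+)$ are constant in any small deformation of $\varphi$ by double covers of deformations of $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The involution $\iota$ acts on the universal deformation ring $\widehat\SO_{Z,0}$. If $W=0$, it acts trivially on the tangent space, and hence on the ring, because it has finite order. So $\iota$ lifts to every infinitesimal deformation, as an automorphism over $\PP^N$. The scheme of automorphisms of the family over $Z$ is finite and unramified over $Z$, and we have just shown that it is \'etale at $\iota$. Thus, after an \'etale base change, $\iota$ extends to an involution of the family. The quotient is flat over $Z$ with central fiber $Y$, so its morphism to $\PP^N_Z$ is an embedding near $0$.

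The obstruction to extending an infinitesimal deformation which carries $\iota$ is invariant under $\iota$. So it lies in $H^1(\SN^+)=\operatorname{coker}\rho$.

(2) Let $t$ be a local parameter at $0$ and let $\mathcal Q$ be the cokernel of $\SO_{\PP^N_T}\to\Phi_*\SO_{\mathcal X}$, so that $\mathcal Q/t\mathcal Q=\SE$. For a local section $h$ of $\SI$ we have $\Phi^*h=tw$, and the image of $w$ in $\SE$ is $\mu(h)$. If $\mu(y)\neq0$, choose $h$ so that $\mu(h)$ generates $\SE$ at $y$. By Nakayama's lemma $w$ generates $\mathcal Q$ near $(y,0)$, so $t\mathcal Q=0$ there. Hence, for $t\ne0$, $\Phi_t$ is an embedding over a nonempty open subset of its image. If $\mu(y)\ne0$ for all $y$, then $\Phi_t$ is an embedding, by properness.

(3) As $Z$ is smooth, every tangent vector is tangent to a smooth curve, and $h^0(\SN_{\Phi_z})$ is constant. Its two summands are upper semicontinuous, so both are constant.
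\end{proof}

\begin{lemma}\label{versal}
Assume $\rho$ is injective. Consider a deformation of $\varphi$ over a smooth base $P$ such that:
\begin{enumerate}
\item it induces all first order deformations obtained by moving $B$ in $|B|$ and $Y$ by projectivities;
\item the antiinvariant component of the Kodaira--Spencer map $T_0P\to H^1(\ST_X)$ has rank at least $\dim W$.
\end{enumerate}
Then $\varphi$ is unobstructed and the classifying map from $P$ to $Z$ is smooth at $0$.
\end{lemma}

\begin{proof}
Since $\rho$ is injective, \eqref{Nplus} shows that $H^0(\SN^+)$ is spanned by $H^0(\SO_B(B))$ and the image of $H^0(\ST_{\PP^N}|_Y)$. As $Y$ is regular and linearly normal, (1) says that the image of $T_0P$ in $H^0(\SN_\varphi)$ contains $H^0(\SN^+)$. The map $H^0(\SN_\varphi)\to H^1(\ST_X)$ is equivariant, so by (2) this image projects onto $W$. Thus $T_0P\to T_0Z$ is onto. Since $P$ is smooth, both claims follow.
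\end{proof}

Let $\Sigma$ be the sheaf of differential operators of order at most $1$ on $A$. It is an extension of $\ST_Y$ by $\SO_Y$, and there is an exact sequence
\begin{equation}\label{Sigma}
0\longrightarrow\Sigma\longrightarrow H^0(A)^\vee\otimes A\longrightarrow\SN_Y\longrightarrow0 .
\end{equation}
Applying $\xi\in H^1(\Sigma\otimes\SE)$ to $s\in H^0(A)$ gives a class $\xi(s)\in H^1(A\otimes\SE)$. If $s$ vanishes to order at least $2$ at a point $y$, it gives a class $\xi_y(s)\in H^1(\mathfrak m_y\otimes A\otimes\SE)$.

\begin{lemma}\label{W}
The coboundary of \eqref{Sigma}, twisted by $\SE$, identifies $W$ with
\[
\{\xi\in H^1(\Sigma\otimes\SE)\ :\ \xi(s)=0\text{ for all }s\in H^0(A)\}.
\]
The section $\mu\in W$ corresponding to $\xi$ vanishes at $y$ if and only if $\xi_y(s)=0$ for all $s\in H^0(\mathfrak m_y^2\otimes A)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{complete}. By \eqref{Sigma}, the fiber of $\SN_Y^\vee\otimes A$ at $y$ is $H^0(\mathfrak m_y^2\otimes A)$. Evaluation at an element $s$ of this space maps \eqref{Sigma} to the sequence $0\to\mathfrak m_y\otimes A\to A\to A|_y\to0$. So $\xi_y(s)$ is the coboundary of $\langle\mu(y),s\rangle\in(A\otimes\SE)|_y$. This coboundary is injective by \eqref{complete}.
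\end{proof}

\section{Deformations that remain of degree $2$}\label{S2}

In this section we prove that (II) holds outside the table. We begin with singular images, whose structure goes back to \cite{Fujita}.

\begin{proposition}\label{cones}
If $Y$ is singular, then $\varphi$ is unobstructed and every deformation of $\varphi$ has degree $2$ onto a variety projectively equivalent to $Y$.
\end{proposition}

\begin{proof}
The variety $Y$ is isomorphic to a cone, with vertex $\PP^l$, over a smooth nonlinear variety $Y_0$ of minimal degree. It is normal, so $Y=X/\iota$. At a point of the vertex it is thus analytically isomorphic to $\CC^l\times(\CC^c/\pm1)$, where $c=m-l$. Comparing tangent cones, $Y_0$ is the second Veronese embedding of $\PP^{c-1}$. Hence $Y$ is the weighted projective space $\PP(1^c,2^{l+1})$.

Over the smooth locus $U$ of $Y$, the cover $\pi$ is flat, with trace--zero module $\SO_U(-n)$ for some $n$. The pullback of $\SO_U(1)$ extends to a line bundle $M$ on $X$. We have $L=M^j$, with $0<j<n$ because $|L|$ is complete. The section ring of $M$ is $R=R_Y[w]/(w^2-f)$, where $R_Y$ is the weighted polynomial ring and $\deg w=n$. It is Cohen--Macaulay of dimension at least $3$, so $H^1(M^i)=0$ for all $i$.

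Consider an infinitesimal deformation of $\varphi$. Since $L$ lifts, $H^1(\SO_X)=0$ and obstructions to lifting line bundles are additive, $M$ lifts to a $j$th root of the lifting of $L$. Its section ring is a flat deformation of $R$. After completing the square, it is defined by $w^2-\tilde f$ for a lifting $\tilde f$ of $f$. The elements of degree $j$ do not involve $w$. So the deformation is obtained by moving $f$ and composing with a projectivity. The smooth variety that parametrizes these two choices therefore surjects onto $T_0Z$ at the level of tangent spaces, and the result follows.
\end{proof}

\begin{notation}\label{bundle}
If $Y$ is a projective bundle $p:\PP(E)\to\PP^1$, we write $E=\bigoplus\SO(a_i)$ with $a_1\ge\dots\ge a_m$. We let $H$ be the tautological class and $F$ a fiber, and set
\[
A=\SO_Y(aH+bF),\qquad \SE=\SO_Y(-\alpha H-\beta F).
\]
Then $\alpha\ge0$. We twist $E$ as convenient: for a scroll $A=\SO_Y(H)$, for $Y_{a,b}$ the bundle $E$ is trivial, and for $\FF_e$ we have $E=\SO\oplus\SO(-e)$ and $H=C_0$. We use homogeneous coordinates $t_0,t_1\in H^0(F)$ and $x_i\in H^0(H-a_iF)$, and we let $f$ be the equation of $B$.
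\end{notation}

Vector fields of degree zero in the $t_j$ and $x_i$ act on $A$. This gives exact sequences
\begin{gather}
0\longrightarrow\SO_Y\longrightarrow\SO_Y(F)^{2}\oplus\bigoplus_i\SO_Y(H-a_iF)\longrightarrow\Sigma\longrightarrow0,\label{euler}\\
0\longrightarrow\bigoplus_i\SO_Y(H-a_iF)\,\partial_{x_i}\longrightarrow\Sigma\longrightarrow\SO_Y(2F)\longrightarrow0.\label{vertical}
\end{gather}
The first map of \eqref{euler} is the combination of the two Euler fields that annihilates $A$. From \eqref{vertical} we get
\[
H^1(\ST_Y)=\bigoplus_{i,j}H^1(\SO_{\PP^1}(a_i-a_j))\,x_i\partial_{x_j},\qquad \rho(\xi)=\xi(f)\in H^1(\SO_Y(B)).
\]
We will often use the following consequence of Serre duality on $\PP^1$.
\begin{enumerate}
\item[$(*)$] If $l\ge0$ and $n+l\le-2$, a class in $H^1(\SO(n))$ annihilated by $H^0(\SO(l))$ is zero.
\end{enumerate}

\begin{lemma}\label{rho.surface}
If $Y=\FF_e$, then $\rho$ is surjective. Either $\beta\ge\alpha e$, or else $2\beta=(2\alpha-1)e$ and $\rho$ is bijective.
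\end{lemma}

\begin{proof}
If $\beta\ge\alpha e$, then $H^1(\SO_Y(B))=0$. Otherwise $B\cdot C_0<0$, so $C_0$ is a connected component of the smooth curve $B$. Then $B\cdot C_0=-e$, that is, $2\beta=(2\alpha-1)e$, and $f=x_1(cx_2^{2\alpha-1}+\cdots)$ with $c\in\CC^*$. The map $\rho$ is multiplication by $c$ from $H^1(\SO(-e))\,x_2\partial_{x_1}$ to $H^1(\SO(-e))\,x_2^{2\alpha}$.
\end{proof}

\begin{proposition}\label{compute}
If $W\ne0$, then $(Y,B)$ is of one of the types (1)--(8).
\end{proposition}

\begin{proof}
We use Lemma~\ref{W}, and record some facts for later use. If $Y=\PP^1\times\PP^1$, we choose the ruling so that $\alpha\le\beta$ when $E$ is trivial.

\smallskip
\noindent\emph{Case 1: $Y$ is $\PP^m$, or a hyperquadric with $m\ge3$.}
On $\PP^m$ the bundle $\Sigma$ is a sum of line bundles, so $H^1(\Sigma\otimes\SE)=0$. On a hyperquadric with hyperplane class $\mathfrak h$, it is the kernel of the map $\SO(\mathfrak h)^{m+2}\to\SO(2\mathfrak h)$ given by the partial derivatives of the equation. These span the linear forms, so $H^1(\Sigma(-n\mathfrak h))\ne0$ only if $n=2$. Then \eqref{complete} forces $A=\SO(\mathfrak h)$, which is type (1).

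\smallskip
\noindent\emph{Case 2: $\alpha=0$.}
Put $\beta=\gamma+1$. We have $p_*A=\bigoplus_{|I|=a}\SO(w_I)\,x^I$ with $w_I=b+\sum I_ja_j$. Ampleness and \eqref{complete} give $1\le w_I\le\gamma$. If all $w_I$ equal $\gamma$, then the type is (5) or (6). In that case $A\otimes\SE$ is acyclic, and \eqref{vertical} gives $\dim W\ge m^2\gamma-1>0$. This covers $\gamma=1$, so assume $\gamma\ge2$.

Let $W'$ be the kernel of the map $W\to H^1(\SO_{\PP^1}(1-\gamma))$ induced by \eqref{vertical}. Its elements are written uniquely as
\[
\xi=\sum\xi_{ij}\,x_i\partial_{x_j},\qquad\xi_{ij}\in H^1(\SO(a_i-a_j-\gamma-1)).
\]
Let $u\in H^0(\SO(w_I))$. In $\xi(ux^I)$, the coefficient of $x^Ix_i/x_j$ is $I_j\xi_{ij}u$ for $i\ne j$, and the coefficient of $x^I$ is $\sum_jI_j\xi_{jj}u$. We make two observations.

First, let $x^J=x_1x_m^{a-1}$. \emph{If $w_J\le\gamma-1$, then $W'=0$.} Indeed, the same bound then holds for every monomial $x_ix_m^{a-1}$. Taking $x^I=x_jx_m^{a-1}$ and using $(*)$, we get $\xi_{ij}=0$ for $i\neq j$ and $\xi_{jj}+(a-1)\xi_{mm}=0$ for all $j$. So $\xi=0$.

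Second, \emph{if $w=w_I\le\gamma-2$ for some $I$, then $W=W'$.} Indeed, an operator on $p_*A$ induces, by inclusion and projection, an operator with the same symbol on the summand $\SO(w)$. So $\xi\in W$ induces a class which annihilates $H^0(\SO(w))$. Apply \eqref{Sigma} to the rational normal curve of degree $w$, whose normal bundle is $\SO(w+2)^{w-1}$. It shows that this class comes from $H^0(\SO(w+1-\gamma))^{w-1}=0$. So its symbol vanishes.

Now let $W\ne0$. Suppose $w_J=\gamma$. Then either $a=1$, which is type (5), or $a\geq2$ and the bound for $x_1^a$ forces $a_1=a_m$, which is type (6). Suppose $w_J\le\gamma-1$. Then $W'=0$, so $\gamma\ge3$ and all $w_I$ are at least $\gamma-1$. Comparing $x^J$ with $x_m^a$ gives $a_1=a_m$. This is type (7), and here $\dim W\le\gamma-2$.

Finally, let $Y$ be any scroll with $a_1\le\gamma$, and let $r$ be the number of $a_i$ equal to $\gamma$. By $(*)$, $W'$ is defined by the vanishing of the $\xi_{ij}$ with $i>r$. So $\dim W'=rd$ and
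\begin{equation}\label{dimW}
rd\le\dim W\le rd+\gamma-2 .
\end{equation}

\noindent\emph{Case 3: $\alpha=1$.}
The bundle $\SE(2F)$ is acyclic, so by \eqref{vertical}
\begin{equation}\label{alpha1}
H^i(\Sigma\otimes\SE)=\bigoplus_jH^i(\SO_{\PP^1}(-a_j-\beta))\,\partial_{x_j}.
\end{equation}
Write $p_*(A\otimes\SE)=\bigoplus_{|J|=a-1}\SO(v_J)\,x^J$. By \eqref{complete}, $v_J\le-1$. For $\xi=\sum\xi_j\partial_{x_j}$, the coefficient of $x^J$ in $\xi(ux_jx^J)$ is $(J_j+1)\xi_ju$. So if some $v_J\le-2$, then $W=0$ by $(*)$. Otherwise all $v_J$ equal $-1$. This is type (3) if $a=1$ and type (4) if $a\ge2$. In these types $A\otimes\SE$ is acyclic, so $W=H^1(\Sigma\otimes\SE)$, of dimension $d$ and $mb$ respectively.

\smallskip
\noindent\emph{Case 4: $\alpha\ge2$ and $m\ge3$.}
After twisting by $\SE$, all the line bundles in \eqref{vertical} are negative on the fibers $\PP^{m-1}$. So their $p_*$ and $R^1p_*$ vanish, and $H^1(\Sigma\otimes\SE)=0$.

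\smallskip
\noindent\emph{Case 5: $\alpha\ge2$ and $Y=\FF_e$.}
By Lemma~\ref{rho.surface} and our choice of ruling, $\beta\ge(\alpha-1)e+1$, and equality implies $e\in\{1,2\}$. For $u\ge1$, in terms of \v Cech cocycles for the cover $\{x_1\ne0\}$, $\{x_2\ne0\}$, we have
\[
H^1(\SO_Y(-uC_0-vF))=\bigoplus_{j=1}^{u-1}H^0(\SO_{\PP^1}(je-v))\,x_1^{j-u}x_2^{-j}.
\]
So $H^1$ vanishes for $\SE$, $\SE(C_0)$ and $\SE(C_0+eF)$. It also vanishes for $\SE(F)$, unless $\beta=(\alpha-1)e+1$, when it is spanned by $x_1^{-1}x_2^{1-\alpha}$. The first map of \eqref{euler} is
\[
(at_0,\ at_1,\ -bx_1,\ -(b-ae)x_2),
\]
and none of its entries is zero. Twist it by $\SE$ and let $\epsilon$ be the induced map on $H^2$. We get an exact sequence
\[
0\longrightarrow H^1(\SE(F))^2\longrightarrow H^1(\Sigma\otimes\SE)\longrightarrow\ker\epsilon\longrightarrow0 .
\]
By Serre duality, $\ker\epsilon$ is dual to the quotient of $H^0(\omega_Y\otimes\SE^{-1})$ by the span of the nonconstant monomials. So it vanishes unless $\SE=\omega_Y$.

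If $\SE=\omega_Y$, then \eqref{complete} forces $a=1$, or $e=0$ and $b=1$. So $Y$ is a scroll and the type is (2). Here $A\otimes\SE$ is acyclic and $\dim W=1$.

In the remaining case $\beta=(\alpha-1)e+1$, and $H^1(\Sigma\otimes\SE)$ consists of the classes
\begin{equation}\label{xi8}
\xi=x_1^{-1}x_2^{1-\alpha}\,\partial_v,\qquad\partial_v=v_0\partial_{t_0}+v_1\partial_{t_1},\quad v\in\CC^2 .
\end{equation}
Since $b>ae$, \eqref{complete} gives $a\le\alpha-1$. For a form $u(t_0,t_1)$ of degree $b-ae$ we have $\xi(ux_2^a)=(\partial_vu)\,x_1^{-1}x_2^{a+1-\alpha}$. If $a\le\alpha-2$ and $v\ne0$, this class is nonzero for suitable $u$, so $W=0$. If $a=\alpha-1$, the type is (8). Then $A\otimes\SE$ is acyclic and $\dim W=2$.
\end{proof}

Propositions~\ref{general} (1), \ref{cones} and \ref{compute} prove the implications (a)$\Rightarrow$(b)$\Rightarrow$(c) of Theorem~\ref{main}, and its assertion about varieties outside the table. It remains to study the eight types.

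\section{Deformations of double quadrics, K3 surfaces and quadric fibrations}\label{S3}

\begin{theorem}\label{thm14}
In types (1)--(4), $\varphi$ is unobstructed and deforms to a morphism of degree $1$. It deforms to an embedding in types (1) and (2). It does so in type (3) if and only if $d\ge m+2$, and in type (4) if and only if $b\ge2$.
\end{theorem}

\begin{proof}
The map $\rho$ is surjective, by Lemma~\ref{rho.surface} in type (2) and because $H^1(\SO_Y(B))=0$ otherwise. In type (1), $\SN_Y\otimes\SE=\SO_Y$. In the other types $A\otimes\SE$ is acyclic, so $H^1(\SN_Y\otimes\SE)=H^2(\Sigma\otimes\SE)$. This group vanishes in types (3) and (4) by \eqref{alpha1}. In type (2) it is dual to $H^0(\Sigma^\vee)$, which vanishes since $H^0(\Omega_Y)=0$ and $c_1(A)\neq0$. Thus $H^1(\SN_\varphi)=0$ and $W\ne0$ in all four types, and Proposition~\ref{general} gives the first claim.

In type (1), a nonzero element of $W$ vanishes nowhere. In type (2), we use that on a K3 surface an ample complete linear series inducing a birational morphism is very ample (see \cite[Theorem 6.1]{SD}).

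For types (3) and (4), let $L_1$ be $L$ and $\pi^*\SO(1,b)$ respectively. In both cases $(X,L_1)$ is of type (3), with $d=mb$ in the second. Let $q=p\circ\pi$. The bundle $V=q_*L_1$ is the sum of $\SO(-1)$ and an ample bundle of rank $m$ and degree $d$. The variety $X$ is the divisor $w^2=f$ in $\PP(V)$. Its class is $2\bar H+2F$, where $\bar H$ is the tautological class.

The groups $H^1(\SO_X)$, $H^2(\SO_X)$ and $H^1(\SO_X(F))$ vanish, so $L_1$ and $q$ extend to any small deformation $X_t$. On the fibers of $q$, the bundle $L_1$ is very ample and has no higher cohomology. Hence $X_t$ is a divisor of class $2\bar H+2F$ in $\PP(V_t)$, for a deformation $V_t$ of $V$. The summands of $V_t$ have degree at least $-1$.

\smallskip
\noindent\emph{Type (3), $d\ge m+2$.}
Here $\deg V=d-1\ge\rk V$, so $V$ deforms to a very ample bundle. The equation of $X$ and the sections of $\bar H$ extend, because $H^1((S^2V)(2))=H^1(V)=0$. So $\varphi$ deforms to an embedding.

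\smallskip
\noindent\emph{Type (3), $d\le m+1$.}
Now $V_t$ has a summand $\SO(-1)$ or $\SO$, and $H^0(L_t)=H^0(V_t)$. In the first case $\Phi_t$ maps each fiber, a quadric of dimension $m-1$, into a $\PP^{m-1}$. In the second, $\PP(V_t)$ has a section $\Gamma$ on which $\bar H$ is trivial. As $X_t\cdot\Gamma=2$, the scheme $X_t\cap\Gamma$ contains a subscheme of length $2$, which $\Phi_t$ maps to a reduced point. In neither case is $\Phi_t$ an embedding.

\smallskip
\noindent\emph{Type (4), $b=1$.}
The bundle $V_t$ is $\SO(1)^m\oplus\SO(-1)$ or $\SO(1)^{m-1}\oplus\SO^2$, so it has a quotient of rank $2$ and degree $0$. On the corresponding ruled surface $R\subset\PP(V_t)$ we have $\bar H^2=0$ and $K_R=-2\bar H-2F$. The ample bundle $L_t$ is the restriction of $a\bar H-(a-1)F$, which has negative square on $R$. So $R\not\subset X_t$, and $X_t\cap R$ is an anticanonical curve of $R$. It has arithmetic genus $1$ and degree $2$ with respect to $L_t$. A curve of degree $2$ in projective space has arithmetic genus at most $0$, so $\Phi_t$ is not an embedding.

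\smallskip
\noindent\emph{Type (4), $b\ge2$.}
We show that a general $\mu\in W$ vanishes nowhere. Let $\mu$ correspond to $\xi=\sum\xi_j\partial_{x_j}$, with $\xi_j\in H^1(\SO(-b-1))$, and suppose it vanishes at $y=(x,\tau)$. Choose coordinates with $x=(0:\dots:0:1)$, and let $\ell=\{x\}\times\PP^1$. The following sections of $A$ vanish to order at least $2$ at $y$:
\[
ux_jx_m^{a-1}\quad(j<m,\ u(\tau)=0),\qquad ux_m^a\quad(u\text{ vanishing doubly at }\tau).
\]
The classes $\xi_y(s)$ restrict on $\ell$ to $\xi_ju$ and $a\xi_mu$ respectively, in the group $H^1(\SO_\ell(-1)(-\tau))\simeq\CC$. By Lemma~\ref{W} and Serre duality, $\xi_j=0$ for $j<m$, and $\xi_m$ lies in a fixed line. So the sections that vanish somewhere form a set of dimension at most $m+1$. Since $m+1<mb=\dim W$, Proposition~\ref{general} applies.
\end{proof}

\section{Deformations of irregular generalized hyperelliptic varieties}\label{S4}

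In types (5)--(7), $B$ consists of $2\gamma+2$ fibers, where $\gamma$ is $a_1$, $b$ and $b+1$ respectively. Let $C\to\PP^1$ be the corresponding double cover, of genus $\gamma$, and let $\fg$ and $V$ be the pullbacks of $\SO(1)$ and $E$ to $C$. Then $X=\PP(V)$. Fibrations with regular fibers are stable under deformation (see \cite{Kodaira}), and $H^2(\SO_X)=0$. So any small deformation of $X$ is $\PP(V_t)$, for a deformation $(C_t,V_t)$ of $(C,V)$.

We need the equality case of Clifford's theorem for vector bundles, in the following form. The proof follows Xiao's induction in \cite[Theorem 2.1]{BGN}; for semistable bundles see also \cite{Re}.

\begin{lemma}\label{clifford}
Let $U$ be a vector bundle of positive degree on a smooth curve of genus $\gamma\ge2$, with Harder--Narasimhan slopes in $[-2,2\gamma-2)$. If $h^0(U)=\frac12\deg U+\rk U$, then the curve is hyperelliptic and $U$ has a line subbundle which is a power of the $g^1_2$.
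\end{lemma}

\begin{proof}
Put $\delta=\frac12\deg+\rk-h^0$. This function is superadditive in exact sequences. It is nonnegative on semistable bundles with slope in $[-2,2\gamma-2]$. This is clear for negative slope, and is \cite[Theorem 2.1]{BGN} otherwise. So the maximal destabilizing subbundle of $U$ is semistable, has positive degree and has $\delta=0$. Let $U'\subset U$ be a subbundle of minimal rank $n$ with these three properties. Its slope is less than $2\gamma-2$.

Suppose $n\ge2$, and let $U_1\subset U'$ be a proper subbundle of maximal slope. Then $U_1$ and $U'/U_1$ are semistable. Since $h^0(U')>n$, some nonzero section of $U'$ has a zero, so $U_1$ has positive slope. Write $\deg U'=n(2\gamma-2)-\Delta$, with $\Delta>0$. By Riemann--Roch $h^1(U')>0$, so $U'$ has a quotient line bundle of degree at most $2\gamma-2$. Comparing $U_1$ with its kernel, we see that $U_1$ has slope at least $2\gamma-2-\Delta/(n-1)$. Hence the slope of $U'/U_1$ lies in $(0,2\gamma-2]$. Superadditivity now gives $\delta(U_1)=0$, against the choice of $n$.

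So $U'$ is a line bundle with $0<\deg U'<2\gamma-2$ and $\delta(U')=0$. We conclude by the classical Clifford theorem.
\end{proof}

\begin{theorem}\label{thm57}
In types (5)--(7), $\varphi$ deforms to a morphism of degree $1$. It is obstructed if and only if the type is (5) and $a_m\le a_1-2$.
\end{theorem}

\begin{proof}
In type (7), $(X,L)=(\PP^{m-1}\times C,\SO(a)\boxtimes\omega_C)$ and $H^1(\ST_Y)=0$. Let $P$ parametrize a member $C'$ of a versal deformation of $C$ together with a basis of $H^0(\SO(a)\boxtimes\omega_{C'})$. The antiinvariant part of $H^1(\ST_C)\subset H^1(\ST_X)$ has dimension $\gamma-2\ge\dim W$. So $\varphi$ is unobstructed by Lemma~\ref{versal}. As $\gamma\ge3$, the general member of this family is an embedding.

Consider next type (6), and type (5) with $a_m\ge\gamma-1$. We have $H^1(\SO_Y(B))=0$ and, by \eqref{vertical}, $H^2(\Sigma\otimes\SE)=0$. So $H^1(\SN_\varphi)$ is the cokernel of
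\[
H^1(\Sigma\otimes\SE)\longrightarrow\Hom(H^0(A),H^1(A\otimes\SE)).
\]
In type (6) the target is zero. In type (5) it is the sum of the spaces $\Hom(H^0(\SO(a_j)),H^1(\SO(-2)))$ over the pairs $(i,j)$ with $a_i=\gamma-1$. The classes $\xi_{ij}\in H^1(\SO(-a_j-2))$ map onto it by Serre duality. Thus $H^1(\SN_\varphi)=0$. Since $W\ne0$ by Case 2 of Proposition~\ref{compute}, $\varphi$ deforms to a morphism of degree $1$.

There remains type (5) with $a_m\le\gamma-2$, so that $\gamma\ge3$. Deform the summand $\fg^\gamma$ of $V$ to a general line bundle of degree $2\gamma$, which is very ample. All sections extend, since $\fg^\gamma$ is nonspecial. The sections of this summand recover the projection to $C$ on a dense open set, and the fibers are embedded. So the deformed morphism has degree $1$.

On the other hand, the summand $\SO(\gamma)\oplus\SO(a_m)$ of $E$ deforms to $\SO(\gamma-1)\oplus\SO(a_m+1)$. This gives a deformation of $\varphi$ by double covers of scrolls, in which $r$ drops by $1$. By \eqref{dimW}, $\dim W$ drops from at least $rd$ to at most $(r-1)d+\gamma-2<rd$. By Proposition~\ref{general} (3), $\varphi$ is obstructed.
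\end{proof}

\begin{theorem}\label{thm57emb}
In type (7), $\varphi$ deforms to an embedding. In type (6) it does so if and only if $\gamma\ge2$. In type (5) it does so if and only if either $a_1=a_m=2$, or $\gamma\ge3$ and $d\ge m(\gamma-1)$.
\end{theorem}

\begin{proof}
Type (7) was settled in the previous proof.

\smallskip
\noindent\emph{Case 1: type (6), or type (5) with $a_1=a_m$.}
Here $Y=Y_{a,\gamma}$ with $a\ge1$, and we take $V$ trivial. If $\gamma=1$, then $V_t$ has degree $0$ on an elliptic curve, so it has a quotient line bundle of degree at most $0$ (see \cite{Atiyah}). This gives an elliptic curve in $X_t$ of degree at most $2$, so $\Phi_t$ is not an embedding.

Let $\gamma\ge2$. There is a representation of $\pi_1(C)$ with dense image in $SU(m)$, and its $a$th symmetric power is irreducible. Irreducible unitary representations give stable bundles (see \cite{NS}). So there is a bundle $V'$ of rank $m$ and degree $0$ with $S^aV'$ stable. This condition is open and the stack of bundles of given rank and degree is irreducible, so $V$ deforms to such a $V'$. Since $H^1(L)=0$, the morphism $\varphi$ deforms along with it. The direct image on $C$ of the new polarization $L'$ is $U=S^aV'\otimes\fg^\gamma$. It is stable, of slope $2\gamma$ and rank $n\ge2$.

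Let $\zeta\subset\PP(V')$ have length $2$. Since $L'$ is relatively very ample, $U$ surjects onto the direct image of $L'|_\zeta$. The kernel $U'$ has degree $2\gamma n-2$. The kernel of a nonzero map $U'\to\omega_C$ would be a subsheaf of $U$ of rank $n-1$ and degree at least $2\gamma(n-1)$, against stability. So $H^1(U')=0$, and $L'$ is very ample.

\smallskip
\noindent\emph{Case 2: type (5) with $\gamma\ge3$ and $d\ge m(\gamma-1)$.}
The bundle $E$ deforms to one whose summands have degree $\gamma$ or $\gamma-1$. This deforms $\varphi$ through double covers, and deforming to an embedding is a closed condition on $Z$. So we may assume that $V=(\fg^\gamma)^{\oplus r}\oplus\omega_C^{\oplus(m-r)}$, with $r\ge0$. Now deform $C$ to a nonhyperelliptic curve and $\fg^\gamma$ to a general line bundle of degree $2\gamma$. Then $h^0$ is constant and all the summands become very ample, so we obtain an embedding.

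\smallskip
\noindent\emph{Case 3: the rest of type (5).}
Either $\gamma=2$ and $d<2m$, or $\gamma\ge3$ and $d<m(\gamma-1)$. Let $\Phi$ be a deformation of $\varphi$, let $V_t$ be the direct image of $L_t$ on $C_t$, and put $U=\omega_{C_t}\otimes V_t^\vee$. We have $h^0(V_t)=N+1=d+m$, so Riemann--Roch gives
\[
h^0(U)=m\gamma-d=\tfrac12\deg U+\rk U .
\]
A line subbundle $M\subset U$ defines a section of $X_t\to C_t$ on which $L_t$ is $\omega_{C_t}\otimes M^{-1}$. It suffices to find $M$ such that this bundle is not very ample.

If $\gamma=2$, then $h^0(U)>0$, and we take for $M$ the saturation of a section. If $\gamma\geq3$, then $\deg U>0$. The Harder--Narasimhan slopes of $U$ lie in $[-2,2\gamma-4]$ for $t=0$, hence for $t$ near $0$. By Lemma~\ref{clifford}, $C_t$ is hyperelliptic and we can choose $M$ so that $\omega_{C_t}\otimes M^{-1}$ is special. A special line bundle on a hyperelliptic curve is not very ample.
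\end{proof}

\section{Deformations of the surfaces of type (8)}\label{S5}

Let $(X,L)$ be of type (8) and put $k=b-ae\ge1$. If $e=1$, the smooth curve $B$ is disjoint from $C_0$. If $e=2$, then $C_0$ is a connected component of $B$. So $\pi^{-1}(C_0)$ consists of $2/e$ disjoint $(-1)$--curves $E_i$. Contracting them gives the smooth surface
\[
S=\{w^2=f(t_0,t_1,1,x_2)\}\subset\PP(1,1,e,ae+1),\qquad\omega_S=\SO_S((a-1)e-1).
\]
It is a double plane if $e=1$, and a double cover of the quadric cone if $e=2$. The images $p_i$ of the $E_i$ are the points where $t_0=t_1=0$. Let $M$ be the pullback of $\SO_S(e)$ to $X$, and let $\Gamma$ be the pullback of $\SO_S(1)$ minus $\sum E_i$. Then $M=\pi^*(C_0+eF)$, $\Gamma=\pi^*F$ and
\begin{equation}\label{numerics}
\begin{gathered}
L=aM+k\Gamma,\qquad K_X=(a-1)M-\Gamma,\\
M^2=2e,\qquad M\cdot\Gamma=2,\qquad\Gamma^2=0 .
\end{gathered}
\end{equation}
These formulas make sense on the blow--up of $S$ at any $2/e$ distinct points. We will deform $\varphi$ by moving the points.

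\begin{theorem}\label{thm8}
In type (8), $\varphi$ is unobstructed and deforms to a morphism of degree $1$. It deforms to an embedding if and only if $a\ge3$ and $k>e$.
\end{theorem}

\begin{proof}
\emph{Step 1: a complete family.}
Let $P$ parametrize, near the given data, an equation $f$, a choice of $2/e$ distinct points of $S$, and a basis of $H^0(aM+k\Gamma)$ on the blow--up. Since $H^1(L)=0$, the variety $P$ is smooth and irreducible and carries a deformation of $\varphi$.

The surface $S$ is a del Pezzo surface of degree at most $2$, a K3 surface or a surface of general type. So $H^0(\ST_S)=0$, and the Kodaira--Spencer map $\bigoplus T_{p_i}S\to H^1(\ST_X)$ is injective. The involution exchanges $p_1$ and $p_2$ if $e=1$, and acts as $-1$ on $T_{p_1}S$ if $e=2$. In both cases the antiinvariant part of $\bigoplus T_{p_i}S$ has dimension $2=\dim W$. The map $\rho$ is injective, because $\FF_1$ is rigid and by Lemma~\ref{rho.surface} for $e=2$.

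By Lemma~\ref{versal}, $\varphi$ is unobstructed and $P$ is smooth over $Z$. Since $W\neq0$, $\varphi$ deforms to a morphism of degree $1$. It deforms to an embedding if and only if a very general point of $P$ gives an embedding. For the rest of the proof, $X$, $S$, $L$ and the $p_i$ refer to such a point.

\smallskip
\noindent\emph{Step 2: restriction to a curve.}
The member of $|\SO_S(1)|$ through the $p_i$ is a smooth curve of genus $a$. We identify it with its strict transform and call it $\Gamma$. It is a double cover of $\PP^1$, by means of $\fg=M|_\Gamma$, and the $p_i$ are very general points of it. If $e=2$, then $\SO_S(1)|_\Gamma=\SO_\Gamma(o)$ for a ramification point $o$. We have $L|_\Gamma=K_\Gamma+\eta$, where $\eta$ is the following divisor of degree $2$:
\[
\eta=(k+1)\fg-kp_1-kp_2\quad(e=1),\qquad\eta=(k+2)o-kp_1\quad(e=2).
\]
By Riemann--Roch, $L|_\Gamma$ is very ample if and only if $h^0(\eta)=0$. Now
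\begin{align*}
h^0((k+1)\fg)&=\max\{k+2,\ 2k+3-a\},\\
h^0((k+2)o)&=\max\{\lfloor k/2\rfloor+2,\ k+3-a\}.
\end{align*}
In characteristic $0$ a linear series has finitely many inflection points, so multiples of general points impose the expected number of conditions. Therefore
\[
h^0(\eta)=\max\{0,\ 2-\lceil k/e\rceil,\ 3-a\}.
\]
So $L|_\Gamma$ is very ample if and only if $a\ge3$ and $k>e$. This proves that these conditions are necessary.

\smallskip
\noindent\emph{Step 3: sufficiency.}
Let $a\ge3$ and $k>e$. The divisors $M$ and $\Gamma$ are nef. By \eqref{numerics}, $D=L-K_X=M+(k+1)\Gamma$ is nef and $D^2=2e+4(k+1)\ge10$. Suppose $|L|$ does not embed a subscheme $\zeta$ of length $2$. By Reider's theorem \cite[Theorem 1]{Reider}, $\zeta$ lies on an effective divisor $R$ with $D\cdot R\le2$, and $R^2=0$ if $D\cdot R=2$.

Since $k+1\ge3$, every component of $R$ is orthogonal to $\Gamma$. So no component is an $E_i$, and each has positive degree with respect to $M$. We claim that none has degree $1$. If $e=2$, this is because $M$ is divisible by $2$. If $e=1$, such a component would come from a curve on $S$ that maps isomorphically onto a line and passes through some $p_i$. But $K_S$ is ample, so $S$ contains only countably many smooth rational curves, and the $p_i$ are very general.

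Thus $R$ is integral, $D\cdot R=M\cdot R=2$ and $R^2=0$. By the Hodge index theorem $R$ is numerically equivalent to $\Gamma$. As $X$ is regular, $nR\sim n\Gamma$ for some $n>0$. If $R\ne\Gamma$, the two curves are disjoint and $\SO_\Gamma(\Gamma)$ is torsion, which is false for very general $p_i$. So $\zeta\subset\Gamma$.

Finally, $L-\Gamma-K_X=M+k\Gamma$ is nef and big. By Kawamata--Viehweg vanishing, $H^0(L)\to H^0(L|_\Gamma)$ is onto. By Step 2, $|L|$ embeds $\zeta$, a contradiction.
\end{proof}

Theorems~\ref{thm14}, \ref{thm57}, \ref{thm57emb} and \ref{thm8} complete the proofs of Theorem~\ref{main} and of Theorem~\ref{main.obs} (i). We now show that the embeddings of Theorem~\ref{thm8} cannot be detected by Proposition~\ref{general} (2).

\begin{proposition}\label{noribbon}
In type (8), no homomorphism $\SI/\SI^2\to\SE$ is surjective. Equivalently, $\PP^N$ contains no ribbon supported on $Y$ with conormal bundle $\SE$.
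\end{proposition}

\begin{proof}
By \eqref{xi8}, a nonzero $\mu\in W$ corresponds to $\xi=x_1^{-1}x_2^{-a}\partial_v$ with $v\ne0$. Let $y$ be the point of $C_0=\{x_1=0\}$ over $(v_0:v_1)$. Let $s=\sum_iu_ix_1^ix_2^{a-i}\in H^0(A)$ vanish to order at least $2$ at $y$, so that $u_1(v)=0$. The class $\xi_y(s)$ is represented by the cocycle
\[
x_1^{-1}\partial_vu_0+\sum_{i\ge1}x_1^{i-1}x_2^{-i}\,\partial_vu_i .
\]
The first term is regular on $\{x_1\ne0\}$, which does not contain $y$. The sum is regular on $\{x_2\ne0\}$. It vanishes at $y$, since $(\partial_vu_1)(v)=(\deg u_1)\,u_1(v)=0$ by Euler's formula. So $\xi_y(s)=0$, and $\mu(y)=0$ by Lemma~\ref{W}.
\end{proof}

\section{Obstructions to deformations of degree $2$}\label{S6}

We now prove Theorem~\ref{main.obs} (ii) and (iii). By Propositions~\ref{cones} and \ref{compute} we may assume that $Y$ is smooth and $W=0$. If $\rho$ is surjective, $\varphi$ is unobstructed by Proposition~\ref{general} (1). This applies to projective spaces and hyperquadrics of dimension at least $3$, where $H^1(\SO_Y(B))=0$. It applies to $\PP^2$ for the same reason, and to $\FF_e$ by Lemma~\ref{rho.surface}. If $\rho$ is injective, $\varphi$ is unobstructed by Lemma~\ref{versal}. So part (ii) is reduced to the following result.

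\begin{theorem}
Let $Y$ be a projective bundle over $\PP^1$ of dimension $3$ and assume $W=0$. If $\rho$ is neither injective nor surjective, then $\varphi$ is obstructed.
\end{theorem}

\begin{proof}
Suppose $\varphi$ is unobstructed. Then so are the nearby morphisms. By Proposition~\ref{general} (3) and Lemma~\ref{eigen}, the rank of $\rho$ is constant near $B$ in $|B|$. So we may assume that $B$ is general in $|B|$.

Write $x,y,z$ for $x_1,x_2,x_3$ and put $n=2\alpha$. Let $g$ and $h_i$ be the coefficients of $xz^{n-1}$ and $y^iz^{n-i}$ in $f$. Then $h_i$ is a section of $\SO_{\PP^1}(c_i)$, where $c_i=c_0+i(a_2-a_3)$. Since $H^1(\SO_Y(B))\ne0$, we have $n\ge2$ and $c_0<0$. So $B$ contains the curve $x=y=0$. As $B$ is smooth along it, $g$ and $h_1$ have no common zero. In particular, the coefficients of the monomials divisible by $x$ have nonnegative degree, and
\[
H^1(\SO_Y(B))=\bigoplus_iH^1(\SO(c_i))\,y^iz^{n-i}.
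\]
The elements of $H^1(\ST_Y)$ have the form $\xi_1z\partial_x+\xi_2y\partial_x+\xi_3z\partial_y$. If $c_1\ge0$, then $\rho$ sends this element to $(g\xi_1+h_1\xi_3)z^n$ and is surjective. So $c_1<0$, and $g$ is a nonzero constant.

Let $j$ be the least index with $h_j\ne0$. It exists, since otherwise $x$ would divide $f$ and $B$ would be singular. As $B$ is general, $j$ is also the least index with $c_j\ge0$, and $h_j$ has simple zeros. The classes $(\xi_1,\xi_2)$ map isomorphically onto the summands $i=0,1$, by a triangular matrix. Moreover,
\[
\rho(\xi_3z\partial_y)=jh_j\xi_3\,y^{j-1}z^{n-j+1},
\]
and these classes fill the summand $i=j-1$. Since $\rho$ is not surjective, $j\ge4$. Since $\rho$ is not injective, $h_j$ is not constant.

Choose an affine coordinate $t$ on $\PP^1$ with $h_j(0)=0$. Let $U_0=\{t\ne\infty\}$ and $U_\infty=\{t\ne0\}$, and write all cocycles in the standard trivializations over $U_0$. The cocycle $\xi=t^{-1}z\partial_y$ defines a class in $\ker\rho$, because $h_j/t$ is regular on $U_0$. By Lemma~\ref{eigen}, this class is induced by a first order deformation of $\varphi$. Extend it to second order. By Proposition~\ref{general} (1), we obtain a second order deformation of $(Y,B)$.

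The deformation of $Y$ is glued from trivial ones over $U_0$ and $U_\infty$ by $\exp(\varepsilon\xi+\varepsilon^2\theta)$, for some cocycle $\theta=\theta_1z\partial_x+\theta_2y\partial_x+\theta_3z\partial_y$. So there are $f_1,f_2$, regular over $U_\infty$, such that
\[
\xi f+f_1\qquad\text{and}\qquad\tfrac12\xi^2f+\xi f_1+\theta f+f_2
\]
are regular over $U_0$. For $i\le j-1$, the coefficient of $y^iz^{n-i}$ in $\xi f$ is regular on $U_0$. So the same coefficient of $f_1$ is a global section of $\SO(c_i)$, and vanishes.

Now look at the coefficients of $y^iz^{n-i}$, $i\le j-2$, in the second expression. Neither $\xi f_1$ nor $\theta_3z\partial_yf$ contributes to them. The term $\frac12\xi^2f$ contributes only $\binom j2h_j/t^2$, for $i=j-2\ge2$. The coefficients with $i=0$ and $i=1$ then show that $\theta_1$ and $\theta_2$ are coboundaries. The one with $i=j-2$ shows that $h_j/t^2$ is zero in $H^1(\SO(c_{j-2}))$. This is false, because $h_j/t^2$ has a simple pole at $0$ and $c_{j-2}\le-2$.
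\end{proof}

The following example proves Theorem~\ref{main.obs} (iii).

\begin{example}
Let $m\ge3$ and $n=2m+2$. Take $E=\SO(6)\oplus\SO(2)^{m-2}\oplus\SO$, with coordinates $x,y_1,\dots,y_{m-2},z$, and let $B\sim nH-6F$. The coefficients of $z^n$, $y_iz^{n-1}$ and $y_iy_jz^{n-2}$ have degrees $-6$, $-4$ and $-2$, and all the others have nonnegative degree. So a general equation is
\[
f=xz^{n-1}+\kappa(y_1,\dots,y_{m-2})z^{n-3}+\cdots,
\]
where $\kappa$ is a cubic form with constant coefficients.

Choose $f$ general subject to $\kappa=0$. The base locus of this subsystem is the curve $x=y_1=\dots=y_{m-2}=0$, and $B$ is smooth along it because of the term $xz^{n-1}$. So $B$ is smooth, by Bertini's theorem. The divisor $K_Y+\frac12B=H+(2m-3)F$ embeds $Y$ as a scroll, and $H^0(\omega_Y)=0$. Hence the double cover $X$ branched along $B$ gives a hyperelliptic variety $(X,\omega_X)$.

The multiples of $z\partial_x$ and of the $y_i\partial_x$ in $H^1(\ST_Y)$ map isomorphically onto the summands of $H^1(\SO_Y(B))$ indexed by $z^n$ and the $y_iz^{n-1}$. The line $H^1(\SO(-2))\,z\partial_{y_i}$ maps onto $H^1(\SO(-2))\,(\partial_{y_i}\kappa)z^{n-2}$. So, for any $\kappa$,
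\[
\rk\rho=5+3(m-2)+\dim\langle\partial_{y_1}\kappa,\dots,\partial_{y_{m-2}}\kappa\rangle .
\]
This is not constant near $\kappa=0$. By Lemma~\ref{eigen} and Proposition~\ref{general} (3), the canonical morphism of $X$ is obstructed.
\end{example}

\begin{thebibliography}{GGP16}

\bibitem[AK]{AK} V. Alexeev, A. Knutson, \emph{Complete moduli spaces of branchvarieties}, J. Reine Angew. Math. 639 (2010), 39--71.

\bibitem[At]{Atiyah} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) 7 (1957), 414--452.

\bibitem[BCG]{BCG} P. Bangere, J. A. Chen, F. J. Gallego, \emph{On higher dimensional extremal varieties of general type}, arXiv:2101.03411.

\bibitem[BGG]{BGG} P. Bangere, F. J. Gallego, M. Gonz\'alez, \emph{Deformations of hyperelliptic and generalized hyperelliptic polarized varieties}, Mediterr. J. Math. 20 (2023), article 83. Numbering refers to arXiv:2005.00342 (May 2020).

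\bibitem[BGN]{BGN} L. Brambila-Paz, I. Grzegorczyk, P. E. Newstead, \emph{Geography of Brill--Noether loci for small slopes}, J. Algebraic Geom. 6 (1997), 645--669.

\bibitem[EH]{EH} D. Eisenbud, J. Harris, \emph{On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. 46, Part 1 (1987), 3--13.

\bibitem[Fo]{Fong} L.-Y. Fong, \emph{Rational ribbons and deformation of hyperelliptic curves}, J. Algebraic Geom. 2 (1993), 295--307.

\bibitem[Fu]{Fujita} T. Fujita, \emph{On hyperelliptic polarized varieties}, T\^ohoku Math. J. 35 (1983), 1--44.

\bibitem[GGP10]{GGP10} F. J. Gallego, M. Gonz\'alez, B. P. Purnaprajna, \emph{Deformation of canonical morphisms and the moduli of surfaces of general type}, Invent. Math. 182 (2010), 1--46.

\bibitem[GGP13]{GGP13} F. J. Gallego, M. Gonz\'alez, B. P. Purnaprajna, \emph{An infinitesimal condition to smooth ropes}, Rev. Mat. Complut. 26 (2013), 253--269.

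\bibitem[GGP16]{GGP16} F. J. Gallego, M. Gonz\'alez, B. P. Purnaprajna, \emph{Deformations of canonical double covers}, J. Algebra 463 (2016); arXiv:1511.06921.

\bibitem[Go]{Gonzalez} M. Gonz\'alez, \emph{Smoothing of ribbons over curves}, J. Reine Angew. Math. 591 (2006), 201--235.

\bibitem[Ko]{Kodaira} K. Kodaira, \emph{On stability of compact submanifolds of complex manifolds}, Amer. J. Math. 85 (1963), 79--94.

\bibitem[NS]{NS} M. S. Narasimhan, C. S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965), 540--567.

\bibitem[Re]{Re} R. Re, \emph{Multiplication of sections and Clifford bounds for stable vector bundles on curves}, Comm. Algebra 26 (1998), 1931--1944.

\bibitem[Rei]{Reider} I. Reider, \emph{Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988), 309--316.

\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974), 602--639.

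\bibitem[Se]{Sernesi} E. Sernesi, \emph{Deformations of algebraic schemes}, Grundlehren Math. Wiss. 334, Springer, 2006.

\end{thebibliography}

\end{document}
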